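\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fre}{\mathfrak e}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frl}{\mathfrak l}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
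\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A case-free proof of the holomorphicity of tight maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamlet and Pozzetti proved that a tight positive map between Hermitian symmetric spaces is holomorphic if its domain has no disc factor. We give a short proof that treats all domains and all targets at once, by looking at what the map does to one maximal flat. The same argument gives their description of the Hermitian hull, and extends it to targets with a factor $\fre_{7(-25)}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\Xx$ be a Hermitian symmetric space of noncompact type, with the metric on each irreducible factor scaled so that the minimum of the holomorphic sectional curvature is $-1$. Integration of the K\"ahler form $\omega_\Xx$ over triangles with geodesic sides defines a function $\beta_\Xx$ on $\Xx^3$. By the work of Domic and Toledo \cite{DT} and of Clerc and \O rsted \cite{CO}, the supremum of $|\beta_\Xx|$ is $\pi\rk(\Xx)$. Following Burger, Iozzi and Wienhard \cite{tight}, a totally geodesic map $f:\Xx\to\Yy$ is called \emph{tight} if $\sup|f^*\beta_\Yy|=\pi\rk(\Yy)$. It is called \emph{positive} if $f^*\omega_\Yy$ is a combination, with nonnegative coefficients, of the K\"ahler forms of the irreducible factors of $\Xx$.

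For $N\geq2$ the irreducible representation $\frsu(1,1)\to\frsp(2N,\R)$ gives a tight disc that is neither holomorphic nor antiholomorphic. It was suggested in \cite{tight} that this might be peculiar to the disc. Hamlet \cite{Ham2} and Hamlet and Okuda \cite{HO} confirmed this for irreducible domains, and Hamlet and Pozzetti obtained the general statement:

\begin{thm}[{\cite[Theorem 1.1]{HP}}]\label{thm:1}
Let $\rho:\frg\to\frh$ be a homomorphism of Hermitian Lie algebras whose totally geodesic map $f$ is tight and positive. If $\frsu(1,1)$ is not among the simple factors of $\frg$, then $f$ is holomorphic.
\end{thm}

When disc factors are present, the failure of holomorphicity is recorded by the \emph{Hermitian hull} $\Hh(\rho)$, the smallest holomorphically embedded subalgebra of $\frh$ that contains $\rho(\frg)$. The next result is \cite[Theorem 1.2]{HP}, without the assumption made there that $\frh$ has no factor $\fre_{7(-25)}$.

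\begin{thm}\label{thm:2}
Let $\frg=\frsu(1,1)^l\oplus\frg_1\oplus\ldots\oplus\frg_k$, where the $\frg_s$ are simple Hermitian Lie algebras other than $\frsu(1,1)$. Let $\rho:\frg\to\frh$ be an injective, tight and positive homomorphism into any Hermitian Lie algebra. Then
\begin{enumerate}
\item there are positive integers $n_a$ and $N_{ab}$ such that
$$\Hh(\rho)\cong\bigoplus_{a=1}^l\bigoplus_{b=1}^{n_a}\frsp(2N_{ab},\R)\oplus\frg_1\oplus\ldots\oplus\frg_k;$$
\item $\Hh(\rho)$ is tightly and holomorphically embedded in $\frh$;
\item $\rho$ maps the $a$-th copy of $\frsu(1,1)$ to $\bigoplus_b\frsp(2N_{ab},\R)$ by the sum of the irreducible representations, and is the identity on each $\frg_s$.
\end{enumerate}
\end{thm}

Every tight map becomes positive once the complex structure is reversed on suitable factors of its domain. Theorem \ref{thm:2} therefore reduces the classification of tight embeddings to that of the holomorphic ones, which is due to Hamlet \cite{Ham1}. This is how the lists in \cite[Section 5]{HP} are obtained; we revisit neither \cite{Ham1} nor the lists. The case left open there, that of nonholomorphic embeddings in $\fre_{7(-25)}$, is settled as follows:

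\begin{cor}\label{cor:e7}
Let $\rho:\frg\to\fre_{7(-25)}$ be injective, tight, positive and not holomorphic. Then $\frg$ is $\frsu(1,1)$ or $\frsu(1,1)^2$, and $\Hh(\rho)$ is $\frsp(6,\R)$ or $\frsp(4,\R)\oplus\frsu(1,1)$.
\end{cor}

The only earlier proof of Theorem \ref{thm:1} that we know is spread over \cite{Ham2,HO,HP}. It determines the tight representations of several algebras of low rank, and reduces to these by branching in $\frsu(p,q)$ and $\frso^*(2p)$, using the structure theory of \cite{tight} and the classification of \cite{Ham1}. Each exceptional target needs an argument of its own.

The proof given here uses none of these results. In polydisc coordinates, the restriction of $f$ to a maximal flat is a real matrix $(m_{jk})$. When $\Yy$ is realized as a Siegel domain, the $j$-th row of this matrix is the list of exponents of a monomial, and tightness forces this monomial to change sign along the diagonal. So the row consists of nonnegative integers with odd sum. Since the columns are orthogonal, each row has just one nonzero entry. If $\frg$ has no factor $\frsu(1,1)$, a single root string shows that this entry is $1$, and then $f$ is holomorphic by the equality case of Wirtinger's inequality.

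Several of the ideas involved have precedents. Estimating an area one eigenvalue at a time is the method of \cite{DT,CO}, and testing tightness on a diagonal disc comes from \cite{tight}. Our monomials are, in effect, coordinates of the boundary map of \cite[Theorem 7]{tight}, and their sign change is an instance of the monotonicity familiar from maximal representations \cite{BILW}. The parity we find is a counterpart of the fact that tight irreducible representations of $\frsu(1,1)$ have odd highest weight \cite{tight,Ham2}. Kim and Seo \cite{KS} also approach holomorphicity of totally geodesic maps by showing that speeds in a polydisc are equal to $1$; they assume regularity at the boundary rather than tightness.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects classical facts about restricted roots and Siegel domains. In Section \ref{sec:flats} we determine the matrix $(m_{jk})$, and in Section \ref{sec:proofs} we deduce the results above. Theorem \ref{thm:2} contains the description of tight discs in \cite[Theorem 10]{tight}, which is quoted in \cite{HP}. For completeness we prove it in Section \ref{sec:discs}; that section is not needed for Theorem \ref{thm:1}.

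\section{Preliminaries}\label{sec:prelim}
Compact ideals have no effect on the maps we consider, so Hermitian Lie algebras are taken to be semisimple without compact factors. Throughout, $f:\Xx\to\Yy$ is a totally geodesic map, $\rho:\frg\to\frh$ is its homomorphism, $r=\rk(\Xx)$ and $n=\rk(\Yy)$. A base point of $\Xx$ and its image $o\in\Yy$ give Cartan decompositions $\frg=\frk\oplus\frp$ and $\frh=\frk'\oplus\frp'$. These are respected by $\rho$, and $\rho|_\frp$ is the differential of $f$. We write $K$ for the connected group with Lie algebra $\frk$, and $J$ for the complex structures of both $\frp$ and $\frp'$.

\subsection{Frames}\label{sec:frames}
By theorems of Harish-Chandra and Moore \cite{Moore,Satake}, every maximal abelian subspace $\fra\subset\frp$ has a basis $H_1,\ldots,H_r$, with dual basis $\varepsilon_1,\ldots,\varepsilon_r$, that has the two properties below. We call such a basis a \emph{frame}. The sign of each vector of a frame can be changed freely.

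\begin{itemize}
\item[(R)] Each $H_k$ lies in a simple factor of $\frg$. The restricted roots of a simple factor are $\pm2\varepsilon_k$, $\pm\varepsilon_k\pm\varepsilon_l$ and possibly $\pm\varepsilon_k$, where $k\neq l$ run over the indices of that factor. A factor whose only roots are $\pm2\varepsilon_k$ is isomorphic to $\frsu(1,1)$.
\item[(P)] The pairs $H_k,JH_k$ generate $r$ commuting copies of $\frsl(2,\R)$. The corresponding orbit of the base point is a totally geodesic polydisc $\D^r\subset\Xx$, embedded holomorphically and isometrically. We view $\D$ as the upper half plane with base point $i$, in such a way that $\exp(tH_k)$ multiplies the $k$-th coordinate by $e^{2t}$.
\end{itemize}

In particular the $H_k$ are orthogonal and have length $2$. We denote by $E_k$ the generator of the real translations in the $k$-th coordinate, so that $[H_k,E_k]=2E_k$.

Given a frame of $\frg$, choose a maximal abelian subspace $\fra'\subset\frp'$ containing $\rho(\fra)$, and a frame $H'_1,\ldots,H'_n$ of $\fra'$ with dual basis $\varepsilon'_1,\ldots,\varepsilon'_n$. The \emph{matrix of $\rho$} is defined by
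$$\rho(H_k)=\sum_{j=1}^n m_{jk}H'_j .$$
We always choose the signs of the $H_j'$ so that $\sum_k m_{jk}\geq0$ for every $j$.

\subsection{Tight homomorphisms}
The form $f^*\omega_\Yy$ is invariant, so it equals $\sum_s\alpha_s\omega_{\Xx_s}$, where the $\Xx_s$ are the irreducible factors of $\Xx$. We set
$$\deg f=\sum_s\alpha_s\rk(\Xx_s).$$
Since $f^*\beta_\Yy=\sum\alpha_s\beta_{\Xx_s}$, we have $\pi\sum|\alpha_s|\rk(\Xx_s)=\sup|f^*\beta_\Yy|\leq\pi n$. Hence
\begin{equation}\label{eq:deg}
\deg f\leq n,\quad\text{with equality if and only if $f$ is tight and positive.}
\end{equation}
The restriction of $f^*\omega_\Yy$ to the diagonal of the polydisc $\D^r$ is $(\deg f)\,\omega_\D$.

We will use the equality case of Wirtinger's inequality in the following form:

\begin{lem}\label{lem:wirtinger}
If $\sum_{j,k}m_{jk}^2=\deg f$, then $f$ is holomorphic.
\end{lem}
\begin{proof}
The vectors $H_k$ and $JH_k$ are conjugate under $K$, so $|\rho JH_k|^2=|\rho H_k|^2=4\sum_jm_{jk}^2$. Moreover $\sum_k\langle J\rho H_k,\rho JH_k\rangle=\sum_kf^*\omega_\Yy(H_k,JH_k)=4\deg f$. Therefore
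$$\sum_k|\rho JH_k-J\rho H_k|^2=8\Big(\sum_{j,k}m_{jk}^2-\deg f\Big)=0 .$$
The $K$-equivariant map $\rho J-J\rho$ thus vanishes on $\fra$, hence on $\frp=\Ad(K)\fra$. So $df$ is complex linear at the base point, and by equivariance everywhere.
\end{proof}

\subsection{Siegel domains}\label{sec:siegel}
We recall the realization of $\Yy$ due to Kor\'anyi and Wolf \cite{KW}; see also \cite[\S10]{Loos} and \cite[Chapter III]{Satake}, and \cite{FK} for Jordan algebras. The frame $H'_1,\ldots,H_n'$ determines an identification
$$\Yy=\{(z,u)\in V_\C\times U\mid \Im z-\Phi(u,u)\in\Omega\},\qquad o=(ie,0).$$
Here $V$ is a Euclidean Jordan algebra of rank $n$ with unit $e$, and $\Omega$ is the open convex cone of elements whose $n$ eigenvalues are positive. The space $U$ is a complex vector space, possibly zero, and $\Phi:U\times U\to V_\C$ is Hermitian, with $\Phi(u,u)\in\overline\Omega$. We write $L(v)$ for multiplication by $v\in V$. The identity component $G(\Omega)$ of the linear group of $\Omega$ is transitive on $\Omega$, and each of its elements multiplies the Jordan determinant $\det$ by a positive constant.

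Let $\mathfrak q\subset\frh$ be the sum of the eigenspaces of $\ad(H_1'+\ldots+H_n')$ with nonnegative eigenvalue. The corresponding connected group $Q$ acts by affine maps of the form
\begin{equation}\label{eq:affine}
(z,u)\mapsto\big(gz+b+2i\Phi(\tilde gu,v)+i\Phi(v,v),\ \tilde gu+v\big),
\end{equation}
where $b\in V$, $v\in U$, $g\in G(\Omega)$ and $\Phi(\tilde gu,\tilde gu')=g\Phi(u,u')$. There is a Jordan frame $e_1,\ldots,e_n$ of $V$ such that $a=\exp(\sum t_jH_j')$ acts linearly, with $g=\exp(2\sum t_jL(e_j))$.

For $p=(z,u)$ put $x(p)=\Re z$, and let $x_j(p)=\tr(e_j\,x(p))$ be its $j$-th diagonal entry. This entry is positive when $x(p)\in\Omega$. The map \eqref{eq:affine} sends every point $(iy,0)$ to a point where $x=b$. Hence, for $q\in Q$ and $a$ as above,
\begin{equation}\label{eq:scaling}
x_j(aqa^{-1}o)=e^{2t_j}x_j(qa^{-1}o)=e^{2t_j}x_j(qo).
\end{equation}

For two points $p=(z,u)$ and $p'=(z',u')$ of $\Yy$ we set
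$$\Psi(p,p')=\frac{z-\overline{z'}}{2i}-\Phi(u,u')\in\Omega+iV,\qquad\theta_\Yy(p,p')=\arg\det\Psi(p,p'),$$
using the continuous branch of $\arg\det$ on $\Omega+iV$ that vanishes on $\Omega$. The function $\theta_\Yy$ is antisymmetric. It is also $Q$-invariant, because \eqref{eq:affine} changes $\Psi$ into $g\Psi$. The bound on $\beta_\Yy$ quoted in the introduction comes from the following formula.

\begin{thm}[\cite{DT,CO}]\label{thm:area}
For all $p_0,p_1,p_2\in\Yy$,
$$\beta_\Yy(p_0,p_1,p_2)=2\big(\theta_\Yy(p_0,p_1)+\theta_\Yy(p_1,p_2)+\theta_\Yy(p_2,p_0)\big).$$
\end{thm}

In \cite{CO} this is written for an irreducible bounded domain of genus $\gamma$, with $-1/\gamma$ times the argument of the Bergman kernel in place of $\theta_\Yy$. The two versions agree: the cyclic sum is unchanged by biholomorphisms, the Bergman kernel of the Siegel domain is a positive multiple of $(\det\Psi)^{-\gamma}$, and both sides are additive over irreducible factors.

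\section{A homogeneity argument}\label{sec:flats}
In this section $\rho$ is tight and positive, and $(m_{jk})$ is its matrix with respect to an arbitrary frame of $\frg$. Proposition \ref{prop:odd} holds for every $\frg$. Proposition \ref{prop:one} is the point where the disc behaves differently from all other domains.

\begin{prop}\label{prop:odd}
Each row of $(m_{jk})$ has exactly one nonzero entry, and this entry is a positive odd integer.
\end{prop}
\begin{proof}
For $s,t\in\R^r$ put $\tau_s=\exp(\sum s_k\rho E_k)$ and $a_t=\exp(\sum t_k\rho H_k)$. These elements belong to $Q$. Indeed, by our choice of signs, the roots of $\frh$ that do not occur in $\mathfrak q$ are nonpositive on $\rho(H_1+\ldots+H_r)$, whereas $\rho E_k$ is an eigenvector of this element with eigenvalue $2$. We study the real analytic functions
$$\varphi_j:\R^r\to\R,\qquad\varphi_j(s)=x_j(\tau_so).$$

\emph{Step 1: $\varphi_j$ changes sign along the diagonal.}
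Let $F:\D\to\Yy$ be the restriction of $f$ to the diagonal of $\D^r$. By \eqref{eq:deg} we have $F^*\beta_\Yy=n\beta_\D$. Theorem \ref{thm:area} then shows that
$$\delta(w,w')=\theta_\Yy(F(w),F(w'))-n\,\theta_\D(w,w')$$
satisfies $\delta(w,w'')=\delta(w,w')+\delta(w',w'')$. The group $B$ of real translations and dilations of $\D$ acts on $\Yy$ through $Q$, so it preserves $\delta$. It follows that $b\mapsto\delta(i,b\cdot i)$ is a homomorphism $B\to\R$. It vanishes on translations, since these are commutators. For $\sigma\in\R$ we get
$$\theta_\Yy(o,F(\sigma+i))=n\,\theta_\D(i,\sigma+i)=n\arctan(\sigma/2).$$

Write $p=F(\sigma+i)=\tau_{(\sigma,\ldots,\sigma)}o=(z,u)$. Then $2\Psi(o,p)=(e+\Im z)+i\,x(p)$. Choose $g\in G(\Omega)$ with $g(e+\Im z)=e$, and let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $gx(p)$. The last formula becomes
$$\arctan\lambda_1+\ldots+\arctan\lambda_n=n\arctan(\sigma/2).$$
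For large $\sigma$ the right hand side exceeds $(n-1)\pi/2$, so all the eigenvalues are positive and $x(p)\in\Omega$. In the same way $x(p)\in-\Omega$ when $-\sigma$ is large. Thus, for every $j$ and all large $\sigma$,
\begin{equation}\label{eq:sign}
\varphi_j(-\sigma,\ldots,-\sigma)<0<\varphi_j(\sigma,\ldots,\sigma).
\end{equation}

\emph{Step 2: $\varphi_j$ is a monomial.}
Equation \eqref{eq:scaling}, with $a=a_t$ and $q=\tau_s$, reads
$$\varphi_j(e^{2t_1}s_1,\ldots,e^{2t_r}s_r)=e^{2\sum_km_{jk}t_k}\varphi_j(s).$$
So every term in the Taylor series of $\varphi_j$ at $0$ has exponents $(m_{j1},\ldots,m_{jr})$. By \eqref{eq:sign} the function $\varphi_j$ is not zero. Hence the $m_{jk}$ are nonnegative integers, and $\varphi_j$ is a multiple of $s_1^{m_{j1}}\cdots s_r^{m_{jr}}$. By \eqref{eq:sign} again, its degree $\sum_km_{jk}$ is odd.

\emph{Step 3: $\varphi_j$ involves only one variable.}
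Let $k\neq l$. The half turn in the $k$-th factor of $\D^r$ is induced by an element of $K$ that sends $H_k$ to $-H_k$ and fixes $H_l$. Since the pullback of the metric of $\Yy$ is $K$-invariant,
$$4\sum_jm_{jk}m_{jl}=\langle\rho H_k,\rho H_l\rangle=0 .$$
All terms are nonnegative, so $m_{jk}m_{jl}=0$ for every $j$.
\end{proof}

\begin{prop}\label{prop:one}
If $H_k$ lies in a simple factor of $\frg$ other than $\frsu(1,1)$, then $m_{jk}\in\{0,1\}$ for all $j$.
\end{prop}
\begin{proof}
Let $m=\max_jm_{jk}$, and assume $m>0$. We regard $\frh$ as a $\frg$-module. If $m_{jk}=m$, then by Proposition \ref{prop:odd} the root $2\varepsilon'_j$ pulls back to the weight $2m\varepsilon_k$ of $\fra$. By (R), the algebra $\frg$ has a root $\alpha$ equal to $\varepsilon_k$ or to some $\varepsilon_k-\varepsilon_l$. Since $\langle2m\varepsilon_k,\alpha\rangle>0$, the representation theory of $\frsl(2,\R)$ shows that $2m\varepsilon_k-\alpha$ is a weight too. So $2m-1$ is an eigenvalue of $\ad\rho(H_k)$ on $\frh$.

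On the other hand, (R) applied to $\frh$ shows that every eigenvalue of $\ad\rho(H_k)$ is a sum of at most two terms of the form $\pm m_{jk}$. Each term is zero or odd, so an odd eigenvalue has a single nonzero term. Hence $2m-1\leq m$, that is, $m=1$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Propositions \ref{prop:odd} and \ref{prop:one}, each of the $n$ rows of $(m_{jk})$ has one entry equal to $1$ and all others equal to $0$. So $\sum m_{jk}^2=n=\deg f$, and $f$ is holomorphic by Lemma \ref{lem:wirtinger}.
\end{proof}

The holomorphically embedded subalgebras of $\frh$ that concern us are those of the complex totally geodesic subspaces through $o$. They have the form $[\frm,\frm]\oplus\frm$, where $\frm\subset\frp'$ is a $J$-invariant Lie triple system, and they are again Hermitian Lie algebras. As $J$ is the restriction of a derivation of $\frh$, every $J$-invariant subspace of $\frp'$ generates such a subalgebra. So $\Hh(\rho)$ is the subalgebra generated by $\rho(\frp)+J\rho(\frp)$.

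\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $X,X'\in\frp$ lie in different simple factors of $\frg$. Since they commute, they lie in the span of a frame, and they are combinations of disjoint sets of its vectors. By Proposition \ref{prop:odd}, $\rho X$ and $\rho X'$ are combinations of disjoint sets of the $H'_j$. By (P), $\rho X$ and $J\rho X$ then commute with $\rho X'$ and $J\rho X'$. So the hulls of the restrictions $\rho_s$ of $\rho$ to the simple factors of $\frg$ commute with each other. They are semisimple, hence
$$\Hh(\rho)=\bigoplus_s\Hh(\rho_s).$$

Let $\prod_t\Zz_t$ be the decomposition into irreducible factors of the symmetric space of $\Hh(\rho)$. Let $\iota$ be its inclusion in $\Yy$, and let $f_t:\Xx\to\Zz_t$ be the components of $f$. The embedding $\iota$ is holomorphic, so $\iota^*\omega_\Yy=\sum\mu_t\omega_{\Zz_t}$ with all $\mu_t>0$. By \eqref{eq:deg},
$$n=\deg f=\sum_t\mu_t\deg f_t\leq\sum_t\mu_t\rk(\Zz_t)=\deg\iota\leq n .$$
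Hence $\iota$ and all the $f_t$ are tight and positive. This proves (2). As each $f_t$ depends on only one factor of $\Xx$, it also shows that each $\rho_s$ is tight and positive as a map into $\Hh(\rho_s)$.

If the domain of $\rho_s$ is not $\frsu(1,1)$, then $\rho_s$ is holomorphic by Theorem \ref{thm:1}. Being injective, it is an isomorphism onto its hull. If the domain is $\frsu(1,1)$, consider the component of $\rho_s$ in a simple factor of $\Hh(\rho_s)$. It is tight and positive, and its hull is that whole factor. By Proposition \ref{prop:disc} below, it is the irreducible representation into some $\frsp(2N,\R)$. This proves (1) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:e7}]
The hull has rank at most $3$, and by Theorem \ref{thm:2} it has a factor $\frsp(2N,\R)$, with $N\geq2$, that comes from a factor $\frsu(1,1)$ of $\frg$. So it is $\frsp(6,\R)$, or $\frsp(4,\R)$, or $\frsp(4,\R)\oplus\frg'$ with $\frg'$ of rank one. We apply Section \ref{sec:flats} to the inclusion of the hull.

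In the second case the matrix would have two columns of equal length, because $H_1$ and $H_2$ are conjugate. This is impossible, as three of its entries are $1$ and the others are $0$. In the third case, $\ad(H_1+H_2+H_3)$ has only even eigenvalues, by Proposition \ref{prop:odd} and because $\fre_{7(-25)}$ has no roots $\pm\varepsilon_j'$. By (R) this forces $\frg'=\frsu(1,1)$. The claim about $\frg$ now follows from Theorem \ref{thm:2}.
\end{proof}

\section{Tight discs}\label{sec:discs}
It remains to prove the following result of Burger, Iozzi and Wienhard.

\begin{prop}[{\cite[Theorem 10]{tight}}]\label{prop:disc}
Let $\rho:\frsu(1,1)\to\frh$ be tight and positive, with $\frh$ simple and $\Hh(\rho)=\frh$. Then $\frh\cong\frsp(2N,\R)$ for some $N$, and $\rho$ is the irreducible representation.
\end{prop}

We use the standard description of the maximal tube type subalgebra of $\frh$ in terms of $V$ (see \cite[Chapter X]{FK} or \cite{Satake}). Write $X\mapsto-X^*$ for the Cartan involution. For $v\in V$, let $v^+\in\frh$ be the generator of the translations in the direction $v$, and let $v^-=(v^+)^*$. The root spaces of the roots other than $\pm\varepsilon_j'$ generate the subalgebra $V^+\oplus\frl\oplus V^-$, where $\frl$ is the Lie algebra of $G(\Omega)$. In it we have
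$$H_j'=2L(e_j),\qquad[v^+,w^-]=2L(vw)+2[L(v),L(w)],$$
and $[L(v),L(w)]$ is a derivation of $V$. If $W\subset V$ is a Jordan subalgebra containing $e$, then $\frh(W)=W^+\oplus[W^+,W^-]\oplus W^-$ is holomorphically embedded: it is the algebra of the tube $W+i(W\cap\Omega)$.

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Write $H=H_1$ and $E=E_1$. By Proposition \ref{prop:odd}, $\rho H=\sum m_jH_j'$ with positive odd $m_j$. Let $2N-1$ be the largest of them. For $1\leq k\leq N$, let $c_k$ be the sum of the $e_j$ with $m_j=2k-1$, and put $T_k=2L(c_k)$, so that $\rho H=\sum(2k-1)T_k$. Let $V=\bigoplus_{k\leq l}V_{kl}$ be the Peirce decomposition with respect to the idempotents $c_k$.

The roots that take the value $2$ on $\rho H$ are of the form $\varepsilon_j'+\varepsilon'_l$ with $m_j=m_l=1$, or $\varepsilon'_j-\varepsilon'_l$ with $m_j=2k+1$ and $m_l=2k-1$. Grouping them accordingly gives $\rho E=X_0+X_1+\ldots+X_{N-1}$, where
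$$X_0=y_0^+,\quad y_0\in V_{11},\qquad X_k=[y_k^+,c_k^-],\quad y_k\in V_{k,k+1}\quad(k\geq1).$$
For $k\geq1$ one takes $y_k^+=[X_k,c_k^+]$, and uses $[X_k,c_k^-]=0$ and $[X_k,T_k]=X_k$.

If $k\neq l$, then $[X_k,X_l^*]=0$, because the difference of two roots from different groups is neither zero nor a root. We have $[X_0,X_0^*]=2L(y_0^2)$. For $k\geq1$ we have $X_k=L(y_k)+D$ and $X_k^*=L(y_k)-D$, with the derivation $D=2[L(y_k),L(c_k)]$. So
$$[X_k,X_k^*]=2L(Dy_k)=2L\big((c_{k+1}-c_k)y_k^2\big).$$
The relation $[\rho E,(\rho E)^*]=\rho H$ now becomes
$$y_0^2+\sum_{k=1}^{N-1}(c_{k+1}-c_k)y_k^2=\sum_{k=1}^N(2k-1)c_k .$$
Put $c_0=y_N=0$ and $\kappa_k=c_ky_k^2+k^2c_k$. Thus $\kappa_0=0$, and $\kappa_k\in V_{kk}$ for $k\geq1$. The component of the last equation in $V_{k+1,k+1}$ says that
\begin{equation}\label{eq:casimir}
\kappa_k+\kappa_{k+1}=y_k^2+k^2(c_k+c_{k+1}),\qquad0\leq k<N .
\end{equation}

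We claim that $\kappa=\sum\kappa_k$, which plays the role of a Casimir element, is a multiple of $e$. Clearly $\kappa$ and the $c_k$ are diagonal in a common Jordan frame. The same holds for $\kappa$ and any one $y_k$. Indeed, $y_k$ lies in the Peirce $1$-space of $c_k+c_{k+1}$; by \eqref{eq:casimir}, $\kappa_k+\kappa_{k+1}$ is a polynomial in $y_k$ in this subalgebra; and the rest of $\kappa$ lies in the Peirce $0$-space. So all the $c_k$ and $y_k$ belong to the subalgebra $W$ that is the direct sum of the Peirce $1$-spaces of the spectral idempotents of $\kappa$. Hence $\frh(W)$ contains the image of $\rho$, and so it equals $\frh$. Since $\frh$ is simple, $W$ has only one summand, which proves the claim.

As $\kappa_N=N^2c_N\neq0$, we get $\kappa=N^2e$, and \eqref{eq:casimir} gives $y_k^2=(N^2-k^2)(c_k+c_{k+1})$. If $k\geq1$ and $c_{k+1}\neq0$, then $y_k\neq0$ and so $c_k\neq0$. Thus $T_1,\ldots,T_N$ are linearly independent; let $\eta_1,\ldots,\eta_N$ be the dual basis. With $T_0=0$ we have
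$$[X_k,X_k^*]=(N^2-k^2)(T_{k+1}-T_k),\qquad0\leq k<N .$$
The $X_k$ have weights $2\eta_1,\eta_2-\eta_1,\ldots,\eta_N-\eta_{N-1}$, which are the simple roots of $C_N$, and these brackets are positive multiples of the coroots. After rescaling, the $X_k$ and $X_k^*$ therefore satisfy the Chevalley relations of type $C_N$. The Serre relations follow because $\frh$ is finite dimensional. So they generate a subalgebra $\frh_0\cong\frsp(2N,\R)$. In it $\rho E=\sum X_k$ is a principal nilpotent element, which means that $\rho:\frsu(1,1)\to\frh_0$ is the irreducible representation.

Finally, $\frh_0$ is stable under the Cartan involution. Its inclusion in $\frh$ is tight, because $\frh_0$ contains the image of $\rho$, and is positive for one of the two complex structures of $\frh_0$. With respect to the frame $T_1,\ldots,T_N$, the matrix of this inclusion has $n$ entries equal to $1$ and all others equal to $0$. By Lemma \ref{lem:wirtinger} the inclusion is holomorphic, and so $\frh_0=\Hh(\rho)=\frh$.
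\end{proof}

\end{document}
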